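\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\Uad}{\cU_{\rm ad}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ub}{\overline u}
\newcommand{\rb}{\overline\rho}
\newcommand{\mb}{\overline\mu}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

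\begin{document}

\title{A short proof of the optimality conditions\\
for the velocity control of a viscous Cahn--Hilliard\\
system with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi and Sprekels derived first-order necessary optimality
conditions for a viscous Cahn--Hilliard system with logarithmic potentials
and dynamic boundary conditions, controlled by the fluid velocity. We give a
shorter proof of their results. For a suitable inner product on the functions
of zero total mass, the linearized system is an abstract heat equation with a
bounded perturbation, and the adjoint system is its transpose. One elementary
lemma therefore yields the Fr\'echet differentiability of the control-to-state
mapping, the well-posedness of the adjoint system and the variational
inequality, with no approximating problems. The method also covers cost
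functionals that track the chemical potential, a case that the original
adjoint analysis excluded.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^3$ with boundary
$\Gamma$ and outer normal $\nu$. Put $Q:=\Omega\times(0,T)$ and
$\Sigma:=\Gamma\times(0,T)$, and write $\nabla_\Gamma$ and $\Delta_\Gamma$ for
the surface gradient and the surface Laplacian. The subject of this note is
the following problem from \cite{CGS}.

\medskip\noindent{\bf (CP)}\quad Minimize
\begin{align}
\cJ(\mu,\rho,u):={}&\frac{\beta_1}2\int_Q|\mu-\widehat\mu_Q|^2
+\frac{\beta_2}2\int_\Sigma|\mu_\Gamma-\widehat\mu_\Sigma|^2
+\frac{\beta_3}2\int_Q|\rho-\widehat\rho_Q|^2
+\frac{\beta_4}2\int_\Sigma|\rho_\Gamma-\widehat\rho_\Sigma|^2\notag\\
&+\frac{\beta_5}2\int_\Omega|\rho(T)-\widehat\rho_\Omega|^2
+\frac{\beta_6}2\int_\Gamma|\rho_\Gamma(T)-\widehat\rho_\Gamma|^2
+\frac{\beta_7}2\int_Q|u|^2
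\end{align}
over $u\in\Uad$, where $\mu$ and $\rho$, with traces $\mu_\Gamma$ and
$\rho_\Gamma$, solve
\begin{align}
&\partial_t\rho+\nabla\rho\cdot u-\Delta\mu=0,\quad
\tau_\Omega\partial_t\rho-\Delta\rho+f'(\rho)=\mu&&\text{in }Q,\label{s1}\\
&\partial_t\rho_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0,\quad
\tau_\Gamma\partial_t\rho_\Gamma+\partial_\nu\rho-\Delta_\Gamma\rho_\Gamma
+f_\Gamma'(\rho_\Gamma)=\mu_\Gamma&&\text{on }\Sigma,\\
&\rho(0)=\rho_0\ \text{ in }\Omega,\qquad
\rho_\Gamma(0)=\rho_{0|\Gamma}\ \text{ on }\Gamma.\label{s3}
\end{align}
The admissible set $\Uad$, specified in (A5) below, lies in
\begin{align*}
\cX&:=L^2(0,T;Z)\cap L^\infty(Q)^3\cap H^1(0,T;L^3(\Omega)^3),\\
Z&:=\{j\in L^2(\Omega)^3:\ \operatorname{div}j=0\text{ in }\Omega,\
j\cdot\nu=0\text{ on }\Gamma\}.
\end{align*}
Here $\rho$ is the order parameter of a mixture whose phases separate both in
a container and on its wall, $\mu$ is the chemical potential, and $u$ is the
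stirring velocity. The potentials $f$ and $f_\Gamma$ are of logarithmic type.

Velocity control of a nonlocal Cahn--Hilliard equation was studied in
\cite{RS}. For {\bf (CP)}, Colli, Gilardi and Sprekels \cite{CGS} proved that
optimal controls exist and that the control-to-state operator is
differentiable. Their main result, for $\beta_1=\beta_2=0$, states that an
adjoint system is uniquely solvable and that its solution gives a variational
inequality for the optimal control. Their proof treats the linearized system
by a modified Faedo--Galerkin scheme, and the differentiability by means of a
higher-order stability estimate from \cite{State}. The adjoint system is
regularized by an artificial viscosity, a truncation of the velocity and a
smoothing of the final data. This is followed by an auxiliary existence lemma,
four a priori estimates, a limit passage, a separate uniqueness argument and a
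product rule based on interpolation theory. The later papers \cite{DQ,GS}
build on this construction.

We replace all of these steps by Lemma~\ref{heat}. Let $\cN$ be the Green
operator of the bulk--surface Laplacian and $\tau=(\tau_\Omega,\tau_\Gamma)$.
On pairs of zero total mass we use the inner product generated by $\cN+\tau$.
It absorbs the two viscosities, equal or not, and the convection term becomes
a \emph{bounded} bilinear form $b$. The linearized and adjoint systems then
read
\[
[\xi',z]+a(\xi,z)+b(t;\xi,z)=\dots,\qquad
-[q',z]+a(z,q)+b(t;z,q)=\dots,
\]
where $a$ is the Dirichlet form. The remaining unknowns are given by explicit
formulas.

The ingredients are not new. Using the inverse Laplacian to view the viscous
Cahn--Hilliard equation as a second-order parabolic equation is classical; see
\cite{ES}. The operator $\cN$ is taken from \cite[Sect.~2]{State}, and it
also appears in the analysis of the adjoint variables in \cite{DQ}. The closest
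precedent is \cite[Sect.~5]{Bd}. There, for a boundary control problem without
convection and with a no-flux condition on $\mu$, the adjoint system is
reduced to one equation for zero-mean functions. A single linear estimate
serves for both the linearization and the Taylor remainder in \cite{CS}. Our
contribution is to carry out one reduction for both linear systems of
{\bf (CP)}, so that they become transposes of each other.

Section~\ref{sec2} lists the assumptions and recalls the well-posedness of the
state system, which is needed to define {\bf (CP)} and is imported from
\cite{State} in \cite{CGS} as well. Section~\ref{sec3} contains the reduction
and the differentiability proof. Section~\ref{sec4} proves the main result
(Theorems~\ref{adjoint} and~\ref{main}) and then removes the restriction
$\beta_1=\beta_2=0$. No result of \cite{CGS} is used. Theorem numbers in
references follow the arXiv versions.

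\section{Assumptions and the state system}\label{sec2}

Set
\begin{gather*}
\cH:=L^2(\Omega)\times L^2(\Gamma),\qquad
\cV:=\{(v,v_\Gamma)\in H^1(\Omega)\times H^1(\Gamma):v_\Gamma=v_{|\Gamma}\},\\
\cW:=\cV\cap(H^2(\Omega)\times H^2(\Gamma)),\qquad
\cY:=L^2(0,T;\cV)\times\big(H^1(0,T;\cH)\cap L^\infty(0,T;\cV)\big).
\end{gather*}
The embedding $\cV\subset\cH$ is dense and compact. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for the inner product and norm of $\cH$, and
$\langle\cdot,\cdot\rangle$ for the pairing in the triplet $(\cV,\cH,\cV^*)$.
A pair $(v,v_\Gamma)$ is denoted by the single letter $v$. Pairs are
multiplied componentwise, and integrals over $\Omega$ or $Q$ involve the first
component. We put
\[
\one:=(1,1),\quad \tau:=(\tau_\Omega,\tau_\Gamma),\quad
F(\rho):=(f'(\rho),f_\Gamma'(\rho_\Gamma)),\quad
F'(\rho):=(f''(\rho),f_\Gamma''(\rho_\Gamma)).
\]
The assumptions are those of \cite{CGS}.
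\begin{description}
\item[(A1)] $\rho_0\in\cW$ and $|\rho_0|<1$ on $\overline\Omega$.
\item[(A2)] $\tau_\Omega,\tau_\Gamma>0$.
\item[(A3)] $f=f_1+f_2$ and $f_\Gamma=f_{\Gamma1}+f_{\Gamma2}$, with
$f_2,f_{\Gamma2}\in C^3[-1,1]$ and convex $f_1,f_{\Gamma1}\in C^3(-1,1)$. Both
$f_1'$ and $f_{\Gamma1}'$ tend to $\pm\infty$ at $\pm1$, and
$|f_1'|\le\gamma_1|f_{\Gamma1}'|+\gamma_2$ for some $\gamma_1,\gamma_2>0$.
\item[(A4)] The $\beta_i$ are nonnegative and not all zero, and the six target
functions are square integrable on their domains.
\item[(A5)] $\Uad:=\{u\in\cX:|u|\le\overline U\text{ a.e. in }Q,\
\|u\|_\cX\le R_0\}$ is nonempty, where $\overline U\in L^\infty(Q)$ and
$R_0>0$.
\item[(A6)] $R>0$ is such that $\Uad\subset\cU_R:=\{u\in\cX:\|u\|_\cX<R\}$.
\end{description}
They are in force throughout. For $y,v\in\cV$ and $j\in L^2(\Omega)^3$, define
\[
\langle\cA y,v\rangle:=a(y,v):=\int_\Omega\nabla y\cdot\nabla v
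+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma v_\Gamma,\qquad
\langle\cD j,v\rangle:=\int_\Omega j\cdot\nabla v .
\]
The weak form of \eqref{s1}--\eqref{s3} is then
\begin{equation}\label{state}
\rho'+\cA\mu=\cD(\rho u),\qquad \tau\rho'+\cA\rho+F(\rho)=\mu,\qquad
\rho(0)=\rho_0 .
\end{equation}
Such equations are understood in $\cV^*$, a.e.\ in $(0,T)$.

\begin{theorem}[{\cite[Thms.~2.3 and 2.8]{State}}]\label{wp}
For every $u\in\cU_R$, problem \eqref{state} has exactly one solution
$\cS(u):=(\mu,\rho)\in\cY$ with $F(\rho)\in L^2(0,T;\cH)$. There are $K>0$ and
$r_*\in(0,1)$, independent of $u\in\cU_R$, such that
\begin{equation}\label{sep}
\|(\mu,\rho)\|_\cY\le K,\qquad |\rho|\le r_*\ \text{ a.e. in }Q,\qquad
|\rho_\Gamma|\le r_*\ \text{ a.e. on }\Sigma .
\end{equation}
\end{theorem}

\begin{remark}
The convexity in (A3) is not displayed in the arXiv version of \cite{CGS}, but
it is a hypothesis of the results of \cite{State} on which that paper rests.
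We use only the conclusion of Theorem~\ref{wp} and the smoothness of $f$ and
$f_\Gamma$. In particular, we need no continuous dependence estimate from
\cite{State}.
\end{remark}

For the $\cW$-regularity asserted in Theorem~\ref{diff}, and nowhere else, we
use the elliptic estimate \cite[Lem.~3.1]{State}: if $y\in\cV$ and
$\cA y\in\cH$, then
\begin{equation}\label{ell}
y\in\cW\quad\text{and}\quad\|y\|_\cW\le C(\|y\|_\cV+\|\cA y\|).
\end{equation}

\section{Differentiability of the control-to-state operator}\label{sec3}

Let $\cH_0:=\{z\in\cH:(z,\one)=0\}$ and $\cV_0:=\cV\cap\cH_0$, so that
$\cV=\cV_0\oplus\R\one$ and $\cV_0$ is dense in $\cH_0$. By Poincar\'e's
inequality, $a$ is an equivalent inner product on $\cV_0$. Hence, for
$g\in\cV^*$ with $\langle g,\one\rangle=0$, there is a unique $\cN g\in\cV_0$
with $\cA\cN g=g$. The operator $\cN$ is linear and bounded, and the solutions
of $\cA y=g$ in $\cV$ are $\cN g+m\one$ with $m\in\R$. For $y,z\in\cH_0$, set
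\begin{equation}\label{ip}
[y,z]:=a(\cN y,\cN z)+(\tau y,z)=(\cN y+\tau y,z)=(y,\cN z+\tau z).
\end{equation}
By (A2), this inner product on $\cH_0$ is equivalent to $(\cdot,\cdot)$. We use
it to form the triplet $(\cV_0,\cH_0,\cV_0^*)$, whose pairing is again written
$[\cdot,\cdot]$, and we put
\[
\cE:=H^1(0,T;\cV_0^*)\cap L^2(0,T;\cV_0).
\]
Two textbook facts on separable Hilbert triplets will be used; see
\cite[Ch.~XVIII, \S\S1,\,3]{DL} and \cite[Thm.~10.9]{Br}. First,
$\cE\subset C([0,T];\cH_0)$, and for $y,z\in\cE$ the function $[y,z]$ is
absolutely continuous, with
\begin{equation}\label{prod}
\tfrac d{dt}[y,z]=[y',z]+[z',y].
\end{equation}
The second is the theorem of J.-L.~Lions. Let $B(t;\cdot,\cdot)$ be uniformly
bounded bilinear forms on $\cV_0$, measurable in $t$, with
$B(t;z,z)\ge\alpha\|z\|_\cV^2-\lambda\|z\|^2$ for some $\alpha>0$ and
$\lambda\in\R$. Then, for $\ell\in L^2(0,T;\cV_0^*)$ and $y_0\in\cH_0$, exactly
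one $y\in\cE$ satisfies $y(0)=y_0$ and $[y',z]+B(t;y,z)=\ell(t)(z)$ for all
$z\in\cV_0$, a.e.\ in $(0,T)$.

\begin{lemma}\label{heat}
Let $c(t;\cdot,\cdot)$ be bilinear forms on $\cH_0$, measurable in $t$, with
$|c(t;y,z)|\le M\|y\|\,\|z\|$. Let $\ell\in L^2(0,T;\cH_0^*)$ and
$y_0\in\cH_0$. Then there is a unique $y\in\cE$ such that $y(0)=y_0$ and
\[
[y',z]+a(y,z)+c(t;y,z)=\ell(t)(z)\quad\text{for all }z\in\cV_0,
\text{ a.e. in }(0,T).
\]
If $y_0=0$, then
$\|y\|_{H^1(0,T;\cH)\cap L^\infty(0,T;\cV)}\le C\|\ell\|_{L^2(0,T;\cH_0^*)}$,
where $C$ depends only on $\Omega$, $T$, $\tau$ and $M$.
\end{lemma}

\begin{proof}
The first assertion is Lions' theorem with $B=a+c$. Let $y_0=0$, and define
$r\in L^2(0,T;\cH_0)$ by $[r(t),z]=\ell(t)(z)-c(t;y(t),z)$. Since
$\cV_0\subset\cH_0$ is compact, $\cH_0$ has a $[\cdot,\cdot]$-orthonormal basis
$(e_j)\subset\cV_0$ with $a(e_j,\cdot)=\lambda_j[e_j,\cdot]$ and $\lambda_j>0$.
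The coefficients of $y$ and $r$ satisfy $y_j'+\lambda_jy_j=r_j$ and
$y_j(0)=0$. Squaring and integrating gives
$\int_0^t|y_j'|^2+\lambda_j|y_j(t)|^2\le\int_0^t|r_j|^2$. Summing over $j$, we
find $y'\in L^2(0,T;\cH_0)$ and
\[
\int_0^t[y',y']+a(y(t),y(t))\le\int_0^t[r,r]
\le C\|\ell\|^2_{L^2(0,T;\cH_0^*)}+C\int_0^t\|y\|^2 .
\]
The estimate follows from the Poincar\'e and Gronwall inequalities.
\end{proof}

Given $u\in L^\infty(Q)^3$ and $\psi\in L^\infty(Q)\times L^\infty(\Sigma)$,
consider the linear system
\begin{equation}\label{lin}
\xi'+\cA\eta-\cD(\xi u)=g,\qquad \tau\xi'+\cA\xi+\psi\xi-\eta=k,\qquad
\xi(0)=0,
\end{equation}
and the form
\begin{equation}\label{b}
b(t;y,z):=(\psi(t)y,z)-\int_\Omega y\,u(t)\cdot\nabla\cN z
\qquad(y\in\cH,\ z\in\cH_0).
\end{equation}
Since $\cN:\cH_0\to\cV$ is bounded,
$|b(t;y,z)|\le C(\|\psi\|_\infty+\|u\|_\infty)\|y\|\,\|z\|$. Thus
Lemma~\ref{heat} applies to $b$ and to its transpose.

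\begin{proposition}\label{linear}
Let $k\in L^2(0,T;\cH)$ and $g\in L^2(0,T;\cV^*)$ with
$\langle g,\one\rangle=0$ a.e. Then \eqref{lin} has a unique solution
$(\eta,\xi)\in\cY$, and
\begin{equation}\label{est}
\|(\eta,\xi)\|_\cY\le C\big(\|g\|_{L^2(0,T;\cV^*)}+\|k\|_{L^2(0,T;\cH)}\big),
\end{equation}
where $C$ depends on $u$ and $\psi$ only through a bound for their $L^\infty$
norms. Moreover, $\xi\in\cE$ and
\begin{equation}\label{red}
[\xi',z]+a(\xi,z)+b(t;\xi,z)=\langle g,\cN z\rangle+(k,z)
\quad\text{for all }z\in\cV_0 .
\end{equation}
\end{proposition}

\begin{proof}
Testing the first equation by $\one$ shows that $\xi$ must take values in
$\cH_0$. For such $\xi$, the first equation is equivalent to
\begin{equation}\label{eta}
\eta=\cN\big(g+\cD(\xi u)-\xi'\big)+m\one\quad\text{for some }m\in L^2(0,T).
\end{equation}
If it holds, then $(\eta,\one)=m\|\one\|^2$ and, for $z\in\cV_0$,
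\[
(\eta,z)=a(\eta,\cN z)=\langle g,\cN z\rangle
+\int_\Omega\xi u\cdot\nabla\cN z-(\xi',\cN z).
\]
The second equation, tested by $z\in\cV_0$ and by $\one$, is therefore
equivalent to \eqref{red} together with
\begin{equation}\label{m}
m\|\one\|^2=(\tau\xi'+\psi\xi-k,\one).
\end{equation}
By Lemma~\ref{heat}, \eqref{red} has a unique solution with $\xi(0)=0$, and it
obeys the bound in \eqref{est}. Formulas \eqref{m} and \eqref{eta} then
determine $\eta$ and bound it in $L^2(0,T;\cV)$.
\end{proof}

From now on, $\ub\in\cU_R$ is fixed, $(\mb,\rb):=\cS(\ub)$, and the
coefficients in \eqref{lin} and \eqref{b} are $u=\ub$ and $\psi=F'(\rb)$ unless
stated otherwise. They are bounded by \eqref{sep}. The \emph{linearized system}
in the direction $h\in\cX$ is \eqref{lin} with $g=\cD(\rb h)$ and $k=0$. The
next result contains \cite[Thms.~3.1 and 3.2]{CGS}.

\begin{theorem}\label{diff}
For every $h\in\cX$, the linearized system has a unique solution
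$(\eta^h,\xi^h)\in\cY$, and $\eta^h,\xi^h\in L^2(0,T;\cW)$. The operator
$\cS:\cU_R\subset\cX\to\cY$ is Fr\'echet differentiable at $\ub$, with
$D\cS(\ub)h=(\eta^h,\xi^h)$. In fact, if $\ub+h\in\cU_R$, then
\begin{equation}\label{rem}
\|\cS(\ub+h)-\cS(\ub)-(\eta^h,\xi^h)\|_\cY\le C\|h\|^2_{L^2(0,T;L^3(\Omega)^3)},
\end{equation}
with $C$ independent of $h$.
\end{theorem}

\begin{proof}
Proposition~\ref{linear} gives the unique solution and shows that
$h\mapsto(\eta^h,\xi^h)$ is linear and bounded from $\cX$ to $\cY$. As $\ub$
and $h$ are bounded and $Z$-valued, integration by parts gives
\[
\cA\xi^h=\eta^h-\tau(\xi^h)'-\psi\xi^h,\qquad
\cA\eta^h=-(\xi^h)'-(\ub\cdot\nabla\xi^h+h\cdot\nabla\rb,\,0).
\]
Both right-hand sides lie in $L^2(0,T;\cH)$, so \eqref{ell} yields the
$\cW$-regularity.

To prove \eqref{rem}, put $(\theta,d):=\cS(\ub+h)-\cS(\ub)$ and
$\psi^h:=\int_0^1F'(\rb+sd)\,ds$, so that $F(\rb+d)-F(\rb)=\psi^hd$. By
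\eqref{sep}, we have $|\rb+d|\le1$, $|\psi^h|\le C$ and
$|\psi^h-\psi|\le C|d|$, componentwise. Subtracting the state equations shows
that $(\theta,d)$ solves \eqref{lin} with $\psi^h$ in place of $\psi$, and with
$g=\cD((\rb+d)h)$ and $k=0$. Hence, by \eqref{est},
\begin{equation}\label{lip}
\|d\|_{L^\infty(0,T;\cV)}\le C\|h\|_{L^2(Q)^3}\le C\|h\|_{L^2(0,T;L^3(\Omega)^3)}.
\end{equation}
Subtracting the linearized system as well, we see that
$(\theta-\eta^h,d-\xi^h)$ solves \eqref{lin} with $g=\cD(dh)$ and
$k=(\psi-\psi^h)d$. Since $\cV\subset L^6(\Omega)\times L^6(\Gamma)$,
\[
\|g\|_{L^2(0,T;\cV^*)}\le C\|d\|_{L^\infty(0,T;\cV)}\|h\|_{L^2(0,T;L^3(\Omega)^3)},
\qquad
\|k\|_{L^2(0,T;\cH)}\le C\|d\|^2_{L^\infty(0,T;\cV)} .
\]
Now \eqref{rem} follows from \eqref{est} and \eqref{lip}.
\end{proof}

\section{The control problem}\label{sec4}

We begin with existence, where the argument is the usual one, as in
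\cite[Thm.~4.1]{CGS}.

\begin{theorem}
Problem {\bf (CP)} has a solution.
\end{theorem}

\begin{proof}
Let $(u_n)\subset\Uad$ be a minimizing sequence and $(\mu_n,\rho_n):=\cS(u_n)$.
Along a subsequence, $u_n\to u$ weakly in $L^2(0,T;Z)$ and in
$H^1(0,T;L^3(\Omega)^3)$, and weakly star in $L^\infty(Q)^3$. These
convergences preserve the constraints, so $u\in\Uad$. By \eqref{sep} and the
Arzel\`a--Ascoli theorem, we may also assume that
$(\mu_n,\rho_n)\to(\mu,\rho)$ weakly star in $\cY$ and $\rho_n\to\rho$ in
$C([0,T];\cH)$. Then $\rho$ inherits the pointwise bounds in \eqref{sep},
$F(\rho_n)\to F(\rho)$ in $L^2(0,T;\cH)$, and $\rho_nu_n\to\rho u$ weakly in
$L^2(Q)^3$. Passing to the limit in \eqref{state} gives $(\mu,\rho)=\cS(u)$. By
weak lower semicontinuity of $\cJ$, the control $u$ is optimal.
\end{proof}

Define $\chi,\varphi\in L^2(0,T;\cH)$ and $\varphi_T\in\cH$ by
\begin{gather*}
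\chi:=\big(\beta_1(\mb-\widehat\mu_Q),\,\beta_2(\mb_\Gamma-\widehat\mu_\Sigma)\big),
\qquad
\varphi:=\big(\beta_3(\rb-\widehat\rho_Q),\,\beta_4(\rb_\Gamma-\widehat\rho_\Sigma)\big),\\
\varphi_T:=\big(\beta_5(\rb(T)-\widehat\rho_\Omega),\,
\beta_6(\rb_\Gamma(T)-\widehat\rho_\Gamma)\big),
\end{gather*}
and set
\[
\Lambda(\eta,\xi):=\int_0^T\big\{(\chi,\eta)+(\varphi,\xi)\big\}
+(\varphi_T,\xi(T)).
\]
The functional $\cJ$ is continuous and quadratic on $\cY\times\cX$, and $\Uad$
is convex. Hence, by Theorem~\ref{diff} and the chain rule, an optimal control
$\ub$ satisfies
\begin{equation}\label{pre}
\Lambda(\eta^h,\xi^h)+\beta_7\int_Q\ub\cdot h\ge0
\quad\text{whenever }\ub+h\in\Uad ,
\end{equation}
which is \cite[Cor.~3.3]{CGS}. For $\beta_1=\beta_2=0$, the \emph{adjoint
problem} of \cite{CGS} is to find
\begin{equation}\label{areg}
p\in L^\infty(0,T;\cV),\quad q\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\quad
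p+\tau q\in H^1(0,T;\cV^*)
\end{equation}
such that, a.e.\ in $(0,T)$ and for all $v\in\cV$,
\begin{gather}
-\langle(p+\tau q)',v\rangle+a(q,v)+(\psi q,v)
-\int_\Omega v\,\ub\cdot\nabla p=(\varphi,v),\label{a1}\\
\cA p=q,\qquad (p+\tau q)(T)=\varphi_T .\label{a2}
\end{gather}
The next two theorems are \cite[Thms.~4.4 and 4.6]{CGS}.

\begin{theorem}\label{adjoint}
Problem \eqref{areg}--\eqref{a2} has a unique solution. Its component $q$
belongs to $\cE$ and satisfies, for all $z\in\cV_0$,
\begin{equation}\label{q}
-[q',z]+a(z,q)+b(t;z,q)=(\varphi,z),\qquad [q(T),z]=(\varphi_T,z).
\end{equation}
\end{theorem}

\begin{proof}
We rewrite the problem in an equivalent triangular form and then solve it.

\step{Reduction}
The equation $\cA p=q$ means that $q$ takes values in $\cH_0$ and that
$p=\cN q+m\one$ for a scalar function $m$. For such a pair, \eqref{ip} gives
\begin{equation}\label{w}
(p+\tau q,z)=[q,z]\quad\text{for }z\in\cV_0,\qquad
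\omega:=(p+\tau q,\one)=m\|\one\|^2+(\tau q,\one).
\end{equation}
The map $g\mapsto(g_{|\cV_0},\langle g,\one\rangle)$ is an isomorphism of
$\cV^*$ onto $\cV_0^*\times\R$, and by \eqref{w} it sends $p+\tau q$ to
$(q,\omega)$. So $p+\tau q\in H^1(0,T;\cV^*)$ if and only if
$q\in H^1(0,T;\cV_0^*)$ and $\omega\in H^1(0,T)$. Moreover, since
$\nabla p=\nabla\cN q$, the last two terms on the left of \eqref{a1} add up to
$b(t;v,q)$. Taking $v=z\in\cV_0$ and $v=\one$, we conclude that \eqref{a1} and
the final condition are equivalent to \eqref{q} together with
\begin{equation}\label{om}
\omega(t)=(\varphi_T,\one)
+\int_t^T\big\{(\varphi(s),\one)-b(s;\one,q(s))\big\}\,ds .
\end{equation}

\step{Solution}
By the Riesz theorem, the second condition in \eqref{q} prescribes a unique
value $q(T)\in\cH_0$. After the change of variable $t\mapsto T-t$,
Lemma~\ref{heat} with $c(t;y,z):=b(T-t;z,y)$ shows that \eqref{q} has exactly
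one solution $q\in\cE\subset C([0,T];\cH_0)$. Then \eqref{om} determines
$\omega\in H^1(0,T)$, and \eqref{w} determines $m\in C[0,T]$. Thus
$p=\cN q+m\one$ belongs to $C([0,T];\cV)$, and \eqref{areg} holds.
\end{proof}

\begin{theorem}\label{main}
Let $\beta_1=\beta_2=0$, let $\ub\in\Uad$ solve {\bf (CP)}, and let $(p,q)$ be
the solution of \eqref{areg}--\eqref{a2}. Then
\begin{equation}\label{vi}
\int_Q(\rb\,\nabla p+\beta_7\ub)\cdot(v-\ub)\ge0\quad\text{for every }v\in\Uad .
\end{equation}
\end{theorem}

\begin{proof}
Let $h:=v-\ub$ and $\xi:=\xi^h$. Both $\xi$ and $q$ lie in $\cE$. Take $z=q$ in
\eqref{red}, where $g=\cD(\rb h)$ and $k=0$, and take $z=\xi$ in \eqref{q}. In
\eqref{prod}, the terms with $a$ and $b$ cancel, which leaves
\[
\tfrac d{dt}[\xi,q]=\int_\Omega\rb\,h\cdot\nabla p-(\varphi,\xi).
\]
Since $\xi(0)=0$, $[\xi(T),q(T)]=(\varphi_T,\xi(T))$ and $\chi=0$, integration
over $(0,T)$ gives
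\begin{equation}\label{dual}
\Lambda(\eta^h,\xi^h)=\int_Q\rb\,h\cdot\nabla p .
\end{equation}
Inserting this in \eqref{pre} yields \eqref{vi}.
\end{proof}

This completes the proof of the results of \cite{CGS}. We add that
Proposition~\ref{linear} also handles arbitrary $\beta_1,\beta_2\ge0$, provided
that the adjoint system is understood in the sense of transposition \cite{LM}.
The test functions are taken from
\[
\cT:=\{y\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV):\ y(0)=0,\ \cA y\in L^2(0,T;\cH)\},
\]
which is a Banach space with the graph norm.

\begin{theorem}
Let $\beta_1,\beta_2\ge0$ be arbitrary, and let $\ub\in\Uad$ solve {\bf (CP)}.
There is a unique $(p,q)\in L^2(0,T;\cV)\times L^2(0,T;\cH)$ such that
$\cA p=q+\chi$ and, for all $y\in\cT$,
\begin{equation}\label{tr}
\int_0^T\big\{(p+\tau q,y')+(q,\cA y+\psi y)\big\}-\int_Qy\,\ub\cdot\nabla p
=\int_0^T(\varphi,y)+(\varphi_T,y(T)).
\end{equation}
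With this $p$, the variational inequality \eqref{vi} holds.
\end{theorem}

\begin{proof}
The left-hand sides of the two equations in \eqref{lin} define a bounded
operator
\[
\cL=(\cL_1,\cL_2):L^2(0,T;\cV)\times\cT\to L^2(0,T;\cV^*)\times L^2(0,T;\cH).
\]
By Proposition~\ref{linear}, $\cL$ is injective and its range contains every
$(g,k)$ with $\langle g,\one\rangle=0$; here $\cA\xi\in L^2(0,T;\cH)$ follows
from the second equation. For general $g$, put
$m(t):=\|\one\|^{-2}\int_0^t\langle g,\one\rangle$. Then
$g-\cL_1(0,m\one)$ annihilates $\one$, so $(g,k)$ is in the range as well. Thus
$\cL$ is an isomorphism. Representing the bounded functional
$\Lambda\circ\cL^{-1}$, we obtain a unique
$(p,q)\in L^2(0,T;\cV)\times L^2(0,T;\cH)$ with
\[
\int_0^T\big\{\langle\cL_1(\eta,\xi),p\rangle+(\cL_2(\eta,\xi),q)\big\}
=\Lambda(\eta,\xi)\quad\text{for all }(\eta,\xi)\in L^2(0,T;\cV)\times\cT .
\]
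For $\xi=0$ this identity says that $\cA p=q+\chi$, and for $\eta=0$ it is
\eqref{tr}. By linearity, it is equivalent to these two conditions. For
$(\eta,\xi)=(\eta^h,\xi^h)$ it becomes \eqref{dual}, so \eqref{pre} again gives
\eqref{vi}.
\end{proof}

\end{document}
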